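# A short proof of the lower bound for semialgebraic range reporting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani and Cheng proved that, on a pointer machine, fast reporting of the points in a degree-$\Delta$ polynomial slab in $\mathbb R^D$ needs $n^{m-o(1)}$ space, where $m=\binom{D+\Delta}{D}-1$. We give a short, explicit proof of their full space–time tradeoff, for every dimension and degree. The proof also removes their $n^{o(1)}$ loss and improves the exponent of the query time. It uses only Bertrand's postulate and the fact that a nonzero polynomial over a field has no more roots than its degree.

## 1. Introduction

Fix integers $D,\Delta\ge 2$ and put $m=\binom{D+\Delta}{D}-1$. Following [2], a polynomial $P\in\mathbb R[X_1,\dots,X_D]$ of degree $\Delta$ is *monic* if its coefficient of $X_2^\Delta$ is $-1$. A *slab* is a set
$$\{X\in\mathbb R^D: 0\le P(X)\le w\}$$
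with $P$ monic of degree $\Delta$ and $w>0$. The problem is to store $n$ points so that those in a query slab can be reported quickly.

We use the pointer machine model of [2, 7, 8]. A data structure of size $S$ is a directed graph with $S$ nodes and a root. Each node stores at most one input point and has at most two outgoing pointers. A query explores nodes by following pointers, starting from the root, and must reach a copy of every point it reports. Query time $Q+O(k)$, with $Q=Q(n)\ge1$, implies that a query with $k$ output points explores at most $C(Q+k)$ nodes, for some integer constant $C$. All implied constants below depend only on $D$, $\Delta$ and $C$.

### Previous results

Afshani and Cheng [1] first proved the bound $S\ge n^{\Delta+1-o(1)}/Q^{\Delta(\Delta+3)/2}$ for planar slabs bounded by graphs of univariate polynomials. The best known general lower bound is the main theorem of their next paper [2]: in the worst case,
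$$
S\ \ge\ \frac{n^{m-o(1)}}{Q^{\,m+2mB+m(D-2)\Delta-1}},
\qquad\text{where } B=\binom b2,\quad b=\binom{\Delta+2}{2}-1. \tag{1}
$$
The exponent of $n$ is optimal, by the fast-query structure of Agarwal, Aronov, Ezra and Zahl [5]. Combining that structure with the linear-space structures of [6, 10] gives space about $n^m/Q^{(m-1)D/(D-1)}$; see [2].

The proof of (1) takes a random point set and estimates the volumes of slabs and of their pairwise intersections. It needs perturbed generalized Vandermonde determinants, Schur polynomials, a sublevel-set lemma from [1], an induction on the dimension and two Chernoff-bound lemmas. The later paper [4] extends the same method to other polynomials. I know of no other proof of (1).

### What is new

**Theorem 1.** *Let*
$$W=\frac{(m+1)\,\Delta\,(\Delta+D-1)}{D+1}-\Delta .$$
*For all $n\ge1$ and $Q\ge1$ there is a set of $n$ points in $\mathbb R^D$ for which every pointer machine structure that answers slab reporting queries in time $Q+O(k)$ has size*
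$$S=\Omega\!\left(\frac{n^m}{Q^{\,m+W-1}}\right).$$
*Moreover, $W\le m\Delta^2$.*

Since $b\ge\Delta+1$, we have $2B=b(b-1)>\Delta^2$, so $W<2mB$. Thus Theorem 1 implies (1) for all $D$, $\Delta$ and $Q$. It has a strictly smaller exponent of $Q$ and no $n^{o(1)}$ loss.

| $(D,\Delta)$ | $m$ | exponent of $Q$ in (1) | exponent of $Q$ in Theorem 1 |
|---|---|---|---|
| $(2,2)$ | 5 | 104 | 14 |
| $(2,3)$ | 9 | 656 | 45 |
| $(2,4)$ | 14 | 2561 | 109 |
| $(3,2)$ | 9 | 206 | 26 |

The new idea is to make thin slabs simulate exact equations between integers. Take a point $z$ on the hypersurface $X_1=X_2^\Delta$ and move it by a tiny amount $\varepsilon u$ in the $X_1$ direction. The value of $X_1-X_2^\Delta$ becomes exactly $\varepsilon u$, while the value of a fixed polynomial $R$ barely changes. When $u$ and $R(z)$ are integers, the slab
$$|X_1-X_2^\Delta-\varepsilon R(X)|\le\varepsilon/2$$
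therefore tests whether $u=R(z)$. The offset $u$ acts as an extra coordinate, and bounding the overlap of two slabs reduces to counting roots.

The other ingredients are known:

- Perturbing the hypersurface $X_1=X_2^\Delta$ is the idea of [2].
- Using graphs of integer polynomials on a tall grid is Elekes's incidence construction [9]. Afshani and Cheng [3] used such a grid, with hyperplanes, to simplify a lower bound for simplex range reporting.
- Reducing a monomial curve modulo a prime is Erdős's trick for the Heilbronn problem [11]. We choose its exponents by Kronecker substitution.
- The following standard lemma is due to Chazelle [7] and Chazelle and Rosenberg [8]. It is also the starting point of [2]. For completeness, we prove it in Section 3.

**Lemma 2.** *Let $t\ge1$ be an integer constant and let $p\ge\max(Q,t)$. Suppose there are $M$ queries, each containing exactly $p$ input points, and any two of them share fewer than $t$ input points. Then query time $Q+O(k)$ requires $S=\Omega(pM)$.*

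## 2. Proof of Theorem 1

**Notation.** Let $A$ be the set of exponent vectors $a=(a_1,\dots,a_D)$ of the $m$ monomials $X^a$ of degree at most $\Delta$ other than $X_2^\Delta$. Every $a\in A$ has $a_2<\Delta$. Define the weight
$$\omega(a)=\Delta a_1+a_2+\dots+a_D\ \le\ \Delta^2 .$$
Over all $m+1$ monomials of degree at most $\Delta$, each $a_j$ has average $\Delta/(D+1)$, by symmetry among $a_1,\dots,a_D$ and $\Delta-\sum_j a_j$. The omitted monomial has weight $\Delta$. Hence $\sum_{a\in A}\omega(a)=W$, and $1\le W\le m\Delta^2$.

Put $t=(\Delta+1)^D$. By Bertrand's postulate there is a prime $p$ with $\max(Q,t)\le p\le2\max(Q,t)$, so $p=\Theta(Q)$. If $p>n$, then $n^m/Q^{m+W-1}=O(1)$ and there is nothing to prove. So assume $p\le n$, and put $N=\lfloor n/p\rfloor\ge n/(2p)$.

### Step 1: base points

Let $e_1=\Delta$, $e_2=1$, and $e_j=(\Delta+1)^{j-1}$ for $3\le j\le D$. For $s=0,1,\dots,p-1$ define the integer point
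$$z_s=\bigl(s^\Delta,\ s,\ s^{e_3}\bmod p,\ \dots,\ s^{e_D}\bmod p\bigr),$$
with residues taken in $\{0,\dots,p-1\}$. The first coordinate is not reduced, so $z_s$ lies on $X_1=X_2^\Delta$. Also $0\le z_s^a\le p^{\omega(a)}$ for all $a\in A$.

**Claim.** *A nonzero polynomial $R=\sum_{a\in A}r_aX^a$ with integer coefficients vanishes at fewer than $t$ of the points $z_s$.*

*Proof.* For $a\in A$, the number
$$a\cdot e=(\Delta a_1+a_2)+\sum_{j\ge3}a_j(\Delta+1)^{j-1}$$
is less than $t$, and it determines $a$. Indeed, $\Delta a_1+a_2<(\Delta+1)^2$, so its expansion in base $\Delta+1$ gives $a_3,\dots,a_D$ and $\Delta a_1+a_2$. The last quantity gives $a_1$ and $a_2$, because $a_2<\Delta$.

After dividing $R$ by the gcd of its coefficients, we may assume that some $r_a$ is not divisible by $p$. Then $f(T)=\sum_a r_aT^{a\cdot e}$ is a nonzero polynomial over $\mathbb F_p$ of degree less than $t$. Since $R(z_s)\equiv f(s)\pmod p$, every $s$ with $R(z_s)=0$ is a root of $f$. ∎

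### Step 2: polynomials

Let $\mathcal F$ be the set of all polynomials $R=\sum_{a\in A}r_aX^a$ with integer coefficients satisfying
$$0\le r_a<\frac{N}{m\,p^{\omega(a)}}.$$
Each of the $m$ terms of $R(z_s)$ lies in $[0,N/m)$. Therefore
$$R(z_s)\in\{0,1,\dots,N-1\}\qquad\text{for all }R\in\mathcal F\text{ and all }s. \tag{2}$$
For every real $x>0$, the interval $[0,x)$ contains at least $x$ integers. So
$$|\mathcal F|\ \ge\ (N/m)^m\,p^{-W}. \tag{3}$$

### Step 3: points and slabs

For a small $\varepsilon>0$, the input consists of the points
$$x_{s,u}=z_s+(\varepsilon u,0,\dots,0),$$
over all integers $0\le s<p$ and $u\ge0$ with $up+s<n$. These are exactly $n$ distinct points, and they include every $x_{s,u}$ with $0\le u<N$.

The set $\mathcal F$ and the set of index pairs $(s,u)$ are finite and do not depend on $\varepsilon$. By continuity, we can fix $\varepsilon$ so small that
$$|R(x_{s,u})-R(z_s)|<\tfrac12\qquad\text{for all }R\in\mathcal F\text{ and all }(s,u). \tag{4}$$

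For each $R\in\mathcal F$, take the query
$$\sigma_R=\{X:0\le P_R(X)\le\varepsilon\},\qquad P_R=X_1-X_2^\Delta-\varepsilon R+\varepsilon/2 .$$
This is a slab: $R$ has no $X_2^\Delta$ term, so $P_R$ is monic of degree $\Delta$. We have
$$P_R(x_{s,u})=\varepsilon\bigl(u-R(x_{s,u})+\tfrac12\bigr).$$
Since $u$ and $R(z_s)$ are integers, (4) gives
$$x_{s,u}\in\sigma_R\iff|u-R(x_{s,u})|\le\tfrac12\iff u=R(z_s). \tag{5}$$

By (2) and (5), each $\sigma_R$ contains exactly $p$ input points, one for each $s$. For $R\ne R'$, the slabs $\sigma_R$ and $\sigma_{R'}$ share their $s$-th point only if $(R-R')(z_s)=0$. By the Claim, they share fewer than $t$ input points. Lemma 2 and (3) now give
$$
S=\Omega\bigl(p\,|\mathcal F|\bigr)
=\Omega\bigl(p\,(n/p)^m\,p^{-W}\bigr)
=\Omega\!\left(\frac{n^m}{Q^{\,m+W-1}}\right).\qquad∎
$$

## 3. Proof of Lemma 2

Put $L=16Ct$. Call a set of $t$ input points *local* if there is a node from which a copy of each of them can be reached along at most $L$ pointers. Fewer than $2^{L+1}$ nodes can be reached in this way from any one node. So there are at most $2^{(L+1)t}S$ local sets.

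Fix one of the $M$ queries. It explores at most $C(Q+p)\le2Cp$ nodes, and the pointers by which it first reaches them form a tree directed away from the root. Mark one node of this tree for each of the $p$ output points. A depth-first walk around the tree has fewer than $4Cp$ steps.

List the marked nodes in order of first visit. From this list form $\lfloor p/t\rfloor\ge p/(2t)$ disjoint groups of $t$ consecutive nodes. The first visits to the groups span disjoint stretches of the walk, of average length at most $8Ct$. Hence at least half of the stretches have length at most $L$.

The nodes of such a short stretch form a subtree with at most $L$ edges. All of them can be reached from its top node along at most $L$ pointers, so the points of the group form a local set.

Thus every query contains at least $p/(4t)$ local sets. No local set lies in two queries, because two queries share fewer than $t$ points. Therefore $Mp/(4t)\le2^{(L+1)t}S$. ∎

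## 4. Remarks

**Precision.** One can take $\varepsilon=1/(4\Delta N^2)$. The segment from $z_s$ to $x_{s,u}$ then has length at most $\varepsilon N=1/(4\Delta N)$. On it, $0\le X_1\le p^\Delta$, and so
$$0\le\partial R/\partial X_1\le\Delta\sum_a r_a\,p^{\omega(a)}<\Delta N.$$
This gives (4). All coordinates and query coefficients are then rationals with $O(\log n)$ bits.

**Scope.** Like the theorem of [2], Theorem 1 is a worst-case bound. Our hard input is clustered, whereas the proof in [2] samples points uniformly from a cube. We do not claim the improved exponent for uniformly random inputs. The optimal exponent of $Q$ remains open.

## References

1. P. Afshani and P. Cheng. Lower bounds for semialgebraic range searching and stabbing problems. *J. ACM* 70(2), 2023. arXiv:2012.00704.
2. P. Afshani and P. Cheng. On semialgebraic range reporting. *SoCG 2022*. arXiv:2203.07096.
3. P. Afshani and P. Cheng. An optimal lower bound for simplex range reporting. *SOSA 2023*. arXiv:2210.14736.
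4. P. Afshani and P. Cheng. Lower bounds for intersection reporting among flat objects. *SoCG 2023*. arXiv:2302.11433.
5. P. K. Agarwal, B. Aronov, E. Ezra and J. Zahl. Efficient algorithm for generalized polynomial partitioning and its applications. *SIAM J. Comput.* 50(2):760–787, 2021.
6. P. K. Agarwal, J. Matoušek and M. Sharir. On range searching with semialgebraic sets II. *SIAM J. Comput.* 42(6), 2013. arXiv:1208.3384.
7. B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. *J. ACM* 37(2):200–212, 1990.
8. B. Chazelle and B. Rosenberg. Simplex range reporting on a pointer machine. *Comput. Geom.* 5:237–247, 1996.
9. G. Elekes. Sums versus products in number theory, algebra and Erdős geometry. In *Paul Erdős and His Mathematics II*, Bolyai Soc. Math. Stud. 11, 241–290, 2002.
10. J. Matoušek and Z. Patáková. Multilevel polynomial partitions and simplified range searching. *Discrete Comput. Geom.* 54, 2015. arXiv:1406.3058.
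11. K. F. Roth. On a problem of Heilbronn. *J. London Math. Soc.* 26:198–204, 1951. (Contains Erdős's construction.)
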